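\documentclass[a4paper,leqno,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ha}{\mathbb{H}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\mathrm{E}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\strain}{\boldsymbol{\varepsilon}}
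\newcommand{\p}{\boldsymbol{p}}
\newcommand{\qq}{\boldsymbol{q}}
\newcommand{\eeta}{\boldsymbol{\eta}}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\btheta}{\boldsymbol{\theta}}
\newcommand{\bzeta}{\boldsymbol{\zeta}}

\title[Optimality conditions by exact penalization]{Optimality conditions in
elastoplastic topology optimization by exact penalization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{74C05, 74P10, 49Q10, 49J20, 49K20}

\begin{document}

\begin{abstract}
Almi and Stefanelli derived first-order optimality conditions for the
phase-field topology optimization of a quasistatic elastoplastic body with
kinematic hardening. Their proof differentiates a regularized time-discrete
state operator and then passes to the limit twice. We give a short direct
proof. The state is varied along straight lines on which the flow rule holds
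exactly, the resulting defect in equilibrium is controlled by one energy
estimate, and the Hahn--Banach theorem supplies the adjoint state. The same
argument covers discrete and continuous time. It applies to every local
minimizer and needs no higher integrability.
\end{abstract}

\maketitle

\section{Introduction}\label{s.intro}

Topology Optimization (TO) asks how to distribute material in a region
$\Om\subset\R^n$ so that the resulting body performs best under given loads.
If the material can yield, its response depends on the loading history and is
a nonsmooth function of the design. This makes it hard to write down necessary
conditions for optimality.

We consider the model of Almi and Stefanelli \cite{AS}. The design is a
\emph{phase field} $z\colon\Om\to[0,1]$, where $z=1$ marks the body and $z=0$
a soft filler. The \emph{displacement} $u$, the \emph{elastic strain}
$\strain$, and the \emph{plastic strain} $\p$ start from zero and solve
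\begin{equation}\label{e.model}
\e u=\strain+\p,\qquad \nabla\cdot(\C(z)\strain)+\ell(z)f=0,\qquad
\Pi(\C(z)\strain)-\ha(z)\p\in d(z)\,\partial|\dot\p|,
\end{equation}
with $u=w$ on $\Gamma_D$ and traction $g$ on $\Gamma_N$. Here $\e u$ is the
symmetric gradient and $\Pi$ the deviatoric projection, $\C$ and $\ha$ are the
\emph{elasticity} and \emph{hardening tensors}, $d$ is the \emph{yield
stress}, and $\ell$ is the \emph{density}. For fixed $\delta>0$, the TO
problem is to minimize
\begin{equation}\label{e.target}
\begin{split}
\J_\delta(z,u)&:=\int_0^T\!\Big(\int_\Om\ell(z)f\cdot\dot u\di x
 +\int_{\Gamma_N}g\cdot\dot u\di\HH^{n-1}\Big)\di t+\MM(z),\\
\MM(z)&:=\int_\Om\frac\delta2|\nabla z|^2+\frac{z^2(1-z)^2}{2\delta}\di x,
\end{split}
\end{equation}
subject to \eqref{e.model}. The first term is the work of the loads, which
\cite{AS} writes after an integration by parts in time. The second is the
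Modica--Mortola functional.

The main results of \cite{AS} are optimality systems for this problem and for
its time discretization \cite[Theorems~6.4 and~6.1]{AS}. They are obtained by
discretizing time, smoothing the flow rule, and proving that the smoothed
state operator is Fr\'echet differentiable, which rests on the $W^{1,p}$
theory of \cite{HMW}. The adjoint states are then bounded and both
approximations are removed. The last limit requires the strong convergence of
the discrete rates.

The purpose of this paper is to prove both theorems without these steps. The
idea is to keep the flow rule as an exact constraint and to relax equilibrium.
Written for the normalized stress
$\bnu=(\Pi(\C(z)\strain)-\ha(z)\p)/d(z)$, the flow rule
$\bnu\in\partial|\dot\p|$ does not involve $z$. It remains true if we rescale
$\dot\p$ by a positive function, and if we move $\bnu$ by less than its
distance from the unit sphere. These variations form a linear space. They
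violate equilibrium, but an energy estimate bounds the resulting error in
$\J_\delta$ by a norm of the violation. At a minimizer, one linear functional
is therefore dominated by the norm of one linear operator, and the
Hahn--Banach theorem turns this inequality into the optimality system.

The argument gives somewhat more than \cite{AS}. It applies to all local
minimizers, whether or not they are limits of approximate ones. It needs
neither Gr\"oger regularity of the domain nor data with integrability
exponent above $2$. It also yields a pointwise form of the last
complementarity condition. On the other hand, it does not exhibit the adjoint
state as a limit of regularized ones, and we do not revisit the
differentiability and sharp-interface results of \cite{AS}.

Let us place the argument in the literature. The scheme of \cite{AS} builds on
the static case \cite{AS0} and on Wachsmuth's work \cite{W1,W2,W3}, which
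proves weak stationarity of local minimizers when quasistatic plasticity is
controlled by the loads. Viscous regularization is used for other
rate-independent control problems in \cite{Betz,SWW}, and strong stationarity
is known for a scalar model \cite{BC}. The ingredients used here are
classical. The passage from a Lipschitz estimate to an exact penalty, and from
there to multipliers, is the calmness principle of Clarke \cite{Clarke} and
Burke \cite{Burke}; see Ye and Ye \cite{YY} for constraints given by
variational inequalities. Our variations are an evolutive analogue of the
tightened program of Scheel and Scholtes \cite{SS}. The energy estimate is the
known Lipschitz dependence of the state on the loads
\cite[Chapter~7]{Han}, which \cite{W1} traces back to Gr\"oger. Our
contribution is to combine these in a way that works directly on the
time-continuous problem. We know of no earlier proof of this kind in
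quasistatic elastoplasticity.

The paper is organized as follows.
\begin{itemize}\setlength\itemsep{0.4em}
\item[] \textbf{Section~\ref{s.setting}} collects notation and assumptions.
\item[] \textbf{Section~\ref{s.problem}} introduces the evolutions and the TO
problems. It proves the energy estimate and the convergence of minimizers.
\item[] \textbf{Section~\ref{s.multiplier}} contains the core of the proof, a
multiplier rule valid in both discrete and continuous time.
\item[] \textbf{Section~\ref{s.optimality}} reads off the two main theorems.
\item[] \textbf{The Appendix} proves existence and approximation of the
states, so that no result of \cite{AS} is used.
\end{itemize}

\section{Setting and assumptions}\label{s.setting}

Let $\Om\subset\R^n$ be a bounded connected open set with Lipschitz boundary.
Let $\Gamma_D$ and $\Gamma_N$ be disjoint relatively open subsets of
$\partial\Om$ with $\HH^{n-1}(\Gamma_D)>0$. We write $\M^n_S$ for the
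symmetric matrices and $\M^n_D$ for the trace-free ones among them. The
material tensors are
\[
\C(z)=2\mu(z)\mathbb I+\lambda(z)\,\mathbf I\otimes\mathbf I,\qquad
\ha(z)=h(z)\mathbb I .
\]
We assume that $\mu,\lambda,h,d,\ell\in C^1(\R)$ are constant on $(-\infty,0]$
and on $[1,\infty)$, and that $\mu,\lambda,h,d>0$. Thus all coefficients are
bounded and have bounded, uniformly continuous derivatives. A \emph{phase} is
any measurable function $z\colon\Om\to\R$.

For a separable Hilbert space $Z$ we abbreviate
\[
L^r(Z):=L^r(0,T;Z),\qquad H^1_*(Z):=\{G\in H^1(0,T;Z):G(0)=0\}.
\]
The data satisfy
\[
f\in H^1_*(L^2(\Om;\R^n)),\qquad g\in H^1_*(L^2(\Gamma_N;\R^n)),\qquad
w\in H^1_*(H^1(\Om;\R^n)).
\]
All of this is assumed in \cite{AS}, where the boundedness of $\Om$ and the
conditions on $\ell$ are tacit.

Set $Q:=L^2(\Om;\M^n_D)$ and $X:=H^1(\Om;\R^n)\times L^2(\Om;\M^n_S)\times Q$.
Elements of $X$ are written $y=(u,\strain,\p)$ or $\psi=(v,\eeta,\qq)$, and
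bars and indices pass to the components. Let
\[
\A(w):=\{y\in X:\ \e u=\strain+\p,\ u=w\text{ on }\Gamma_D\},\qquad Y:=\A(0),
\]
and define
\begin{align*}
a_z(y,\psi)&:=\int_\Om\C(z)\strain\cdot\eeta+\ha(z)\p\cdot\qq\di x,\\
\langle L_z(t),\psi\rangle&:=\int_\Om\ell(z)f(t)\cdot v\di x
 +\int_{\Gamma_N}g(t)\cdot v\di\HH^{n-1}.
\end{align*}
The symmetric form $a_z$ and the load $L_z\in H^1_*(X^*)$ are bounded
uniformly in $z$. By Korn's inequality there is $\alpha>0$, independent of
$z$, with $a_z(\psi,\psi)\ge\alpha\|\psi\|^2$ for all $\psi\in Y$. We put
\[
K:=\frac8\alpha\,\sup_z\|\dot L_z\|_{L^1(X^*)},\qquad
\hat w:=(w,\e w,0)\in H^1_*(X).
\]
The letter $C$ denotes constants depending only on the data of this section.

\section{The optimization problem and its approximations}\label{s.problem}

We state the evolution problem so that the flow rule is separated from
equilibrium.

\begin{definition}[Process, quasistatic evolution]\label{d.evolution}
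A \emph{process} is a pair $(y,\bnu)\in H^1_*(X\times Q)$ such that
$y(t)\in\A(w(t))$ for all $t$ and
\begin{equation}\label{e.flow}
|\bnu|\le1,\qquad\bnu\cdot\dot\p=|\dot\p|\qquad
\text{a.e.\ in $\Om$, for a.e.\ $t$}.
\end{equation}
Its \emph{residual} $R(z,y,\bnu)\in H^1_*(Y^*)$ at a phase $z$ is defined by
\[
\langle R(z,y,\bnu),\psi\rangle:=\langle L_z,\psi\rangle-a_z(y,\psi)
 -\int_\Om d(z)\,\bnu\cdot\qq\di x,\qquad\psi\in Y.
\]
A process with $R(z,y,\bnu)=0$ is a \emph{quasistatic evolution given $z$}.
\end{definition}

Condition \eqref{e.flow} says that $\bnu\in\partial|\dot\p|$. Any two pairs
that satisfy it obey
\begin{equation}\label{e.monotone}
(\bnu-\bnu')\cdot(\dot\p-\dot\p')
=(|\dot\p|-\bnu'\cdot\dot\p)+(|\dot\p'|-\bnu\cdot\dot\p')\ge0 .
\end{equation}
The space $Y$ is spanned by its elements $(v,\e v,0)$ and $(0,-\qq,\qq)$.
Testing $R=0$ with the former gives the balance of forces, and testing with the
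latter gives
\begin{equation}\label{e.rho}
d(z)\bnu=\Pi(\C(z)\strain)-\ha(z)\p .
\end{equation}
So Definition~\ref{d.evolution} is the usual weak form of \eqref{e.model}
\cite{Han}. It implies global stability (by convexity and $|\bnu|\le1$) and
the energy balance (test with $\dot y-\dot{\hat w}$). It therefore describes
the unique energetic solution \cite{MR}, which is the notion used in
\cite{AS}.

\begin{definition}[Time-discrete evolutions]\label{d.discrete}
Let $k\in\mathbb N$, $\tau:=T/k$, and $t_i:=i\tau$. The \emph{time-discrete
evolution given $z$} is the sequence $(y_i)_{i=0}^k$ in which $y_0=0$ and
$y_i$ minimizes
\[
\Phi_i(y):=\tfrac12a_z(y,y)-\langle L_z(t_i),y\rangle
 +\int_\Om d(z)|\p-\p_{i-1}|\di x\qquad\text{over }\A(w(t_i)).
\]
For $\gamma>0$, the \emph{regularized evolution} $(y_i^\gamma)_{i=0}^k$ is
defined by the same recursion with $|\cdot|$ replaced by
$h_\gamma:=(|\cdot|^2+\gamma^{-2})^{1/2}-\gamma^{-1}$.
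\end{definition}

These functionals are continuous and uniformly convex on $\A(w(t_i))$, so both
sequences exist and are unique.

To treat discrete and continuous time together, we give our notation a
\emph{discrete reading}. In it, functions of time, including the data, are
restricted to the nodes, $G_i:=G(t_i)$, and
\[
\dot G_i:=\frac{G_i-G_{i-1}}\tau,\qquad
\int_0^{t_m}G\di t:=\tau\sum_{i=1}^mG_i .
\]
``For a.e.\ $t$'' means at $t_1,\dots,t_k$. The space $L^r(Z)$ is $Z^k$ with
the corresponding norm, and $H^1_*(Z)$ consists of the sequences with $G_0=0$.
By the subdifferential sum rule, $y_i$ minimizes $\Phi_i$ if and only if there
is $\bnu_i\in Q$ with $\bnu_i\in\partial|\p_i-\p_{i-1}|$ a.e.\ for which the
residual vanishes at $t_i$. Hence, with $\bnu_0:=0$, the time-discrete
evolution is exactly the quasistatic evolution in the discrete reading.

In both readings, $G\mapsto\dot G$ maps $H^1_*(Z)$ onto $L^2(Z)$, and
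\begin{align}
\Big|\int_0^t\langle G,\dot e\rangle\di r\Big|
 &\le2\|\dot G\|_{L^1(Z^*)}\|e\|_{L^\infty(Z)}
 &&\text{for }G\in H^1_*(Z^*),\ e\in H^1_*(Z),\label{e.parts}\\
\int_0^ta_z(e,\dot e)\di r&\ge\frac\alpha2\|e(t)\|^2
 &&\text{for }e\in H^1_*(Y).\label{e.chain}
\end{align}
Indeed, the integral in \eqref{e.parts} equals
\begin{equation}\label{e.abel}
\int_0^t\langle\dot G(r),e(t)-e(r)\rangle\di r
\qquad\text{or, for $t=t_m$,}\qquad
\sum_{i=1}^m\langle G_i-G_{i-1},e_m-e_{i-1}\rangle ,
\end{equation}
respectively. Inequality \eqref{e.chain} follows from the chain rule, or from
$2a_z(e_i,e_i-e_{i-1})\ge a_z(e_i,e_i)-a_z(e_{i-1},e_{i-1})$. Restriction to
the nodes does not increase $\|\dot L_z\|_{L^1(X^*)}$, so we keep the same
constant $K$ in both readings.

\begin{lemma}[Energy estimate]\label{l.energy}
In either reading, let $(y_z,\bnu_z)$ be a quasistatic evolution given $z$,
let $(y,\bnu)$ be any process, and put $R:=R(z,y,\bnu)$. Then
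\begin{equation}\label{e.penalty}
\|y_z-y\|_{L^\infty(Y)}\le\frac4\alpha\|\dot R\|_{L^1(Y^*)},\qquad
\Big|\int_0^T\langle L_z,\dot y_z-\dot y\rangle\di t\Big|
\le K\|\dot R\|_{L^1(Y^*)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $e:=y_z-y\in H^1_*(Y)$. Since $R(z,y_z,\bnu_z)=0$, inequality
\eqref{e.monotone} gives
\[
\langle R,\dot e\rangle=a_z(e,\dot e)
 +\int_\Om d(z)(\bnu_z-\bnu)\cdot(\dot\p_z-\dot\p)\di x\ge a_z(e,\dot e).
\]
Integrating and using \eqref{e.parts}--\eqref{e.chain}, we find
$\frac\alpha2\|e(t)\|^2\le2\|\dot R\|_{L^1(Y^*)}\|e\|_{L^\infty(Y)}$ for all
$t$. This is the first bound. The second follows from the first and
\eqref{e.parts} with $G=L_z$.
\end{proof}

By the lemma and \eqref{e.rho}, the quasistatic evolution given $z$ is unique.
We denote the work of the loads along the continuous and the discrete
evolution by
\[
\W(z):=\int_0^T\langle L_z,\dot y_z\rangle\di t,\qquad
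\W_k(z):=\sum_{i=1}^k\langle L_z(t_i),y_i-y_{i-1}\rangle,
\]
and define $\W_{k,\gamma}(z)$ by the same sum with $y_i^\gamma$. Note that
$\W_k$ is the discrete reading of $\W$.

\begin{proposition}[Existence and approximation of evolutions]\label{p.states}
For every phase $z$ there is a quasistatic evolution given $z$. Moreover,
uniformly in $z$, we have $\W_k(z)\to\W(z)$ as $k\to\infty$, and
$\W_{k,\gamma}(z)\to\W_k(z)$ as $\gamma\to\infty$ for fixed $k$.
\end{proposition}

The proof is in Appendix~\ref{s.appendix}. The time-continuous,
time-discrete, and regularized TO problems of \cite{AS} are
\begin{align}
&\min\{\W(z)+\MM(z):z\in H^1(\Om)\},\label{P}\\
&\min\{\W_k(z)+\MM(z):z\in H^1(\Om)\},\label{Pk}\\
&\min\{\W_{k,\gamma}(z)+\MM(z):z\in H^1(\Om)\}.\label{Pkg}
\end{align}
Formula \eqref{e.abel} converts these targets into the form used there.

\begin{corollary}[Existence and convergence of minimizers]\label{c.min}
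Problems \eqref{P} and \eqref{Pk} have solutions, and all solutions of
\eqref{P}--\eqref{Pkg} take values in $[0,1]$. As $k\to\infty$, solutions of
\eqref{Pk} have a subsequence converging weakly in $H^1(\Om)$ to a solution of
\eqref{P}. As $\gamma\to\infty$, solutions of \eqref{Pkg} have a subsequence
converging weakly in $H^1(\Om)$ to a solution of \eqref{Pk}.
\end{corollary}

\begin{proof}
Truncating $z$ at $0$ and $1$ leaves the coefficients unchanged, and it
strictly lowers a finite $\MM(z)$ unless $0\le z\le1$ already.

We argue next in either reading. Applying \eqref{e.penalty} to the process
$(\hat w,0)$ shows that $\W$ is bounded. If $z_m\to z$ a.e., then
\eqref{e.penalty} and dominated convergence give
\[
|\W(z_m)-\W(z)|\le K\|\dot R(z_m,y_z,\bnu_z)\|_{L^1(Y^*)}
 +\Big|\int_0^T\langle L_{z_m}-L_z,\dot y_z\rangle\di t\Big|\to0 .
\]
A minimizing sequence of $\W+\MM$ is thus bounded in $H^1(\Om)$. A subsequence
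converges weakly and a.e., and its limit is a minimizer because $\MM$ is lower
semicontinuous. Finally, by the uniform convergence in
Proposition~\ref{p.states}, solutions of \eqref{Pk} form a minimizing sequence
for \eqref{P}, and solutions of \eqref{Pkg} form one for \eqref{Pk}.
\end{proof}

The corollary gives the convergence assertions contained in
\cite[Theorems~6.1 and~6.4]{AS}. No approximation is used from here on.

\section{A multiplier rule}\label{s.multiplier}

This section holds word for word in both readings. We call
$z\in H^1(\Om;[0,1])$ \emph{locally optimal} if, for each
$\varphi\in H^1(\Om)\cap L^\infty(\Om)$, the function
$s\mapsto(\W+\MM)(z+s\varphi)$ has a local minimum at $s=0$. We write
\[
\MM'(z)\varphi=\int_\Om\delta\nabla z\cdot\nabla\varphi
 +\frac\varphi\delta\big(z(1-z)^2-z^2(1-z)\big)\di x .
\]

\begin{theorem}[Multiplier rule]\label{t.multiplier}
Let $z$ be locally optimal, let $(y,\bnu)$ be the quasistatic evolution given
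$z$, and set $\brho:=d(z)\bnu$ and
\[
\Theta:=\{\btheta\in H^1_*(Q):\ |\btheta|\le\kappa(1-|\bnu|)
 \text{ a.e., for some constant }\kappa\ge0\}.
\]
There exist $\bar y=(\bar u,\bar\strain,\bar\p)\in L^\infty(Y)$, of norm at
most $K$, and $\bpi\in L^\infty(Q)$ such that, for a.e.\ $t$ and all
$\psi\in Y$, $\varphi\in H^1(\Om)\cap L^\infty(\Om)$, and $\btheta\in\Theta$,
\begin{align}
&a_z(\bar y(t),\psi)+\int_\Om\bpi(t)\cdot\qq\di x
 =\langle L_z(t),\psi\rangle,\label{e.adjoint}\\
&\int_0^T\!\!\int_\Om\varphi\Big(\ell'(z)(f\cdot\dot u+\dot f\cdot\bar u)
 -\C'(z)\dot\strain\cdot\bar\strain\label{e.gradient}\\
&\hspace{7em}-\ha'(z)\dot\p\cdot\bar\p
 -\frac{d'(z)}{d(z)}\,\dot\brho\cdot\bar\p\Big)\di x\di t
 +\MM'(z)\varphi=0,\nonumber\\
&\bpi(t)\cdot\dot\p(t)=0\quad\text{a.e.\ in }\Om,\label{e.plastic}\\
&\int_0^T\!\!\int_\Om d(z)\,\dot\btheta\cdot\bar\p\di x\di t=0.
 \label{e.elastic}
\end{align}
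\end{theorem}

\begin{proof}
\emph{Step 1: variations that preserve the flow rule.} Let
\[
\Psi:=\{\psi\in H^1_*(Y):\ \dot\qq=m\dot\p
 \text{ for some bounded measurable scalar }m(x,t)\}.
\]
Then $V:=(H^1(\Om)\cap L^\infty(\Om))\times\Psi\times\Theta$ is a linear
space. Fix $\xi=(\varphi,\psi,\btheta)\in V$ and put
\[
z_s:=z+s\varphi,\qquad y_s:=y+s\psi,\qquad\bnu_s:=\bnu+s\btheta .
\]
If $|s|\kappa\le1$ and $|s|\,\|m\|_\infty\le1$, then $(y_s,\bnu_s)$ is a
process. Indeed, $|\bnu_s|\le|\bnu|+(1-|\bnu|)=1$. Where $\dot\p=0$, also
$\dot\p_s=0$. Where $\dot\p\ne0$, we have $|\bnu|=1$, hence $\btheta=0$ and
$\bnu_s\cdot\dot\p_s=(1+sm)|\dot\p|=|\dot\p_s|$.

\smallskip
\emph{Step 2: exact penalization.} For small $|s|$, local optimality and
Lemma~\ref{l.energy} at the phase $z_s$ give
\begin{equation}\label{e.exact}
\J_\delta(z,u)\le\W(z_s)+\MM(z_s)
\le\J_\delta(z_s,u_s)+K\|\dot R(z_s,y_s,\bnu_s)\|_{L^1(Y^*)} .
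\end{equation}
The right-hand side is explicit in $s$. Each coefficient
$b\in\{\C,\ha,d,\ell\}$ has a uniformly continuous derivative, so
$b(z_s)=b(z)+s\varphi\,b'(z)+o(s)$ in $L^\infty$. As $R(z,y,\bnu)=0$, we get
\[
\J_\delta(z_s,u_s)=\J_\delta(z,u)+s\Lambda\xi+o(s),\qquad
\dot R(z_s,y_s,\bnu_s)=sB\xi+o(s)\ \text{ in }L^1(Y^*).
\]
Here the linear maps $\Lambda\colon V\to\R$ and $B\colon V\to L^1(Y^*)$ are
given, for $\bar y\in Y$, by
\begin{align*}
\Lambda\xi&:=\int_0^T\!\!\int_\Om\varphi\,\ell'(z)f\cdot\dot u\di x\di t
 +\MM'(z)\varphi+\int_0^T\langle L_z,\dot\psi\rangle\di t,\\
\langle B\xi,\bar y\rangle&:=\int_\Om\varphi\big(\ell'(z)\dot f\cdot\bar u
 -\C'(z)\dot\strain\cdot\bar\strain-\ha'(z)\dot\p\cdot\bar\p
 -d'(z)\dot\bnu\cdot\bar\p\big)\di x\\
&\qquad-a_z(\dot\psi,\bar y)-\int_\Om d(z)\,\dot\btheta\cdot\bar\p\di x .
\end{align*}
Letting $s\to0$ from both sides in \eqref{e.exact} yields
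\begin{equation}\label{e.key}
|\Lambda\xi|\le K\|B\xi\|_{L^1(Y^*)}\qquad\text{for all }\xi\in V.
\end{equation}

\smallskip
\emph{Step 3: the adjoint state.} By \eqref{e.key}, the rule
$B\xi\mapsto-\Lambda\xi$ defines a linear functional of norm at most $K$ on
the subspace $B(V)$ of $L^1(Y^*)$. Extend it by the Hahn--Banach theorem. As
$Y$ is a separable Hilbert space, the dual of $L^1(Y^*)$ is $L^\infty(Y)$. We
obtain $\bar y\in L^\infty(Y)$ of norm at most $K$ with
\begin{equation}\label{e.lagrange}
\Lambda\xi+\int_0^T\langle B\xi,\bar y\rangle\di t=0
\qquad\text{for all }\xi\in V.
\end{equation}

\smallskip
\emph{Step 4: the conditions.} In \eqref{e.lagrange}, the choice
$\xi=(\varphi,0,0)$ is \eqref{e.gradient}, and $\xi=(0,0,\btheta)$ is
\eqref{e.elastic}. Set $\bpi:=\Pi(\C(z)\bar\strain)-\ha(z)\bar\p$. Since
$\eeta+\qq=\e v$ on $Y$,
\begin{equation}\label{e.pi}
a_z(\bar y,\psi)+\int_\Om\bpi\cdot\qq\di x
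=\int_\Om\C(z)\bar\strain\cdot\e v\di x\qquad\text{for }\psi\in Y.
\end{equation}
Hence the choice $\xi=(0,\psi,0)$ reads
\[
\int_0^T\Big(\langle L_z,\dot\psi\rangle
 -\int_\Om\C(z)\bar\strain\cdot\e\dot v\di x
 +\int_\Om\bpi\cdot\dot\qq\di x\Big)\di t=0\qquad\text{for }\psi\in\Psi.
\]
Take first $\dot\psi=(\dot v,\e\dot v,0)$, where
$\dot v\in L^2(H^1(\Om;\R^n))$ vanishes on $\Gamma_D$ and is otherwise
arbitrary. As $L_z$ acts only on the first component, this shows that for
a.e.\ $t$ the right-hand side of \eqref{e.pi} equals
$\langle L_z(t),\psi\rangle$ for all $\psi\in Y$, which is \eqref{e.adjoint}.
Take next $\dot\psi=(0,-m\dot\p,m\dot\p)$ with
$m:=\operatorname{sign}(\bpi\cdot\dot\p)$. This gives
$\int_0^T\!\int_\Om|\bpi\cdot\dot\p|\di x\di t=0$, which is \eqref{e.plastic}.
\end{proof}

\section{Optimality conditions}\label{s.optimality}

It remains to write out Theorem~\ref{t.multiplier} in each reading and to
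choose $\btheta$ in \eqref{e.elastic}.

\subsection{The time-discrete problem}
We use the notation $\Delta G_i:=G_i-G_{i-1}$.

\begin{theorem}[Time-discrete optimality system]\label{t.discrete}
Let $k\in\mathbb N$. Every weak $H^1(\Om)$-limit of solutions of \eqref{Pkg}
as $\gamma\to\infty$ lies in $H^1(\Om;[0,1])$ and solves \eqref{Pk}.

Let $z$ be any solution of \eqref{Pk}, or merely locally optimal for it, with
time-discrete evolution $(y_i)_{i=0}^k$. There exist $(\brho_i)_{i=0}^k$ and
$(\bpi_i)_{i=1}^{k+1}$ in $Q$ and $(\bar y_i)_{i=1}^{k+1}$ in $\A(0)$, with
$\brho_0=\bpi_{k+1}=0$, $\bar y_{k+1}=0$, and $\|\bar y_i\|\le K$, such that
for $i=1,\dots,k$, all $\psi\in\A(0)$, and all
$\varphi\in H^1(\Om)\cap L^\infty(\Om)$,
\begin{align}
&a_z(y_i,\psi)+\int_\Om\brho_i\cdot\qq\di x=\langle L_z(t_i),\psi\rangle,
 \label{e.d1}\\
&\brho_i\cdot\Delta\p_i=d(z)|\Delta\p_i|\ \text{ a.e.\ in }\Om,\qquad
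 \Delta\p_i=0\ \text{ a.e.\ in }\{|\brho_i|<d(z)\},\label{e.d2}\\
&a_z(\bar y_i,\psi)+\int_\Om\bpi_i\cdot\qq\di x=\langle L_z(t_i),\psi\rangle,
 \label{e.d3}\\
&\sum_{j=1}^k\int_\Om\varphi\Big(\ell'(z)(f_j\cdot\Delta u_j
 +\Delta f_j\cdot\bar u_j)-\C'(z)\Delta\strain_j\cdot\bar\strain_j
 \label{e.d4}\\
&\hspace{7em}-\ha'(z)\Delta\p_j\cdot\bar\p_j
 -\frac{d'(z)}{d(z)}\,\Delta\brho_j\cdot\bar\p_j\Big)\di x
 +\MM'(z)\varphi=0,\nonumber\\
&\bpi_i\cdot\Delta\p_i=0\ \text{ a.e.\ in }\Om,\label{e.d5}\\
&\bar\p_i=\bar\p_{i+1}\ \text{ a.e.\ in }\{|\brho_i|<d(z)\}.\label{e.d6}
\end{align}
\end{theorem}

\begin{proof}
The first assertion follows from Corollary~\ref{c.min}. With
$\brho_i:=d(z)\bnu_i$, relations \eqref{e.d1}--\eqref{e.d2} come from
Definition~\ref{d.evolution} in the discrete reading, and
\eqref{e.d3}--\eqref{e.d5} are \eqref{e.adjoint}--\eqref{e.plastic}. Given $i$
and $\bzeta\in L^\infty(\Om;\M^n_D)$, take $\btheta_i:=(1-|\bnu_i|)\bzeta$ and
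$\btheta_j:=0$ for $j\ne i$. With $\bar\p_{k+1}=0$, condition
\eqref{e.elastic} becomes
\[
\int_\Om(d(z)-|\brho_i|)\,\bzeta\cdot(\bar\p_i-\bar\p_{i+1})\di x=0 .
\]
Since $\bzeta$ is arbitrary, \eqref{e.d6} follows.
\end{proof}

\subsection{The time-continuous problem}
We now return to continuous time.

\begin{theorem}[Time-continuous optimality system]\label{t.continuous}
If $z_k$ solves \eqref{Pk} for each $k$, then a subsequence converges weakly
in $H^1(\Om)$ to a solution $z\in H^1(\Om;[0,1])$ of \eqref{P}.

Let $z$ be any solution of \eqref{P}, or merely locally optimal for it, with
quasistatic evolution $y=(u,\strain,\p)$. There is $\brho\in H^1(0,T;Q)$ such
that
\begin{align}
&a_z(y(t),\psi)+\int_\Om\brho(t)\cdot\qq\di x=\langle L_z(t),\psi\rangle
 \qquad\text{for all }t\in[0,T],\ \psi\in\A(0),\label{e.c1}\\
&\brho\cdot\dot\p=d(z)|\dot\p|\ \text{ a.e.},\qquad
 \dot\p=0\ \text{ a.e.\ in }\{|\brho|<d(z)\}.\label{e.c2}
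\end{align}
There are also $(\bar u,\bar\strain,\bar\p)\in L^\infty(0,T;\A(0))$,
$\bpi\in L^\infty(0,T;Q)$, and $\bar\p_0\in Q$ that satisfy the adjoint
equation \eqref{e.adjoint}, the gradient equation \eqref{e.gradient}, the
complementarity condition \eqref{e.plastic}, and, a.e.\ in $\Om$,
\begin{align}
\big(d^2(z)-|\brho(t)|^2\big)\,\bar\p(t)
 &=2\int_t^T(\brho\cdot\dot\brho)\,\bar\p\di r
 \qquad\text{for a.e.\ }t,\label{e.c3}\\
d^2(z)\,\bar\p_0&=2\int_0^T(\brho\cdot\dot\brho)\,\bar\p\di r .\label{e.c4}
\end{align}
\end{theorem}

\begin{proof}
In view of Corollary~\ref{c.min}, Definition~\ref{d.evolution}, and
Theorem~\ref{t.multiplier}, only \eqref{e.c3}--\eqref{e.c4} need proof. Let
\[
\omega:=d^2(z)-|\brho|^2=d^2(z)(1+|\bnu|)(1-|\bnu|).
\]
Since $\brho\in H^1(0,T;Q)$ is essentially bounded, we have
$\omega\in H^1(0,T;L^2(\Om))$ and $\dot\omega=-2\brho\cdot\dot\brho$. So for
every $\bzeta\in L^\infty(\Om\times(0,T);\M^n_D)$ the function
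\[
\btheta(t):=\frac{\omega(t)}{d(z)}\int_0^t\bzeta\di r
\]
belongs to $\Theta$. By \eqref{e.elastic} and Fubini's theorem,
\[
\int_0^T\!\!\int_\Om\bzeta(t)\cdot\Big(\omega(t)\bar\p(t)
 +\int_t^T\dot\omega\,\bar\p\di r\Big)\di x\di t=0,
\]
which proves \eqref{e.c3}. The right-hand side $P(t)$ of \eqref{e.c3} is
continuous on $[0,T]$ with values in $L^1(\Om;\M^n_D)$. The left-hand side
shows that $\|P(t)\|_Q\le K\max d^2$ for a.e.\ $t$. By Fatou's lemma
$P(0)\in Q$, and $\bar\p_0:=P(0)/d^2(z)$ satisfies \eqref{e.c4}.
\end{proof}

\begin{remark}[Comparison with the statements in \cite{AS}]\label{r.compare}
The last condition of \cite[Theorem~6.4]{AS} is the integral of \eqref{e.c4}
over $\Om$. Relation \eqref{e.c3} is additional. It is a weak form of
$(d^2(z)-|\brho|^2)\,\partial_t\bar\p=0$, the analogue of \eqref{e.d6}.

In the gradient equation, \cite{AS} prints $\dot f\cdot(u+\bar u)$ where
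\eqref{e.gradient} has $f\cdot\dot u+\dot f\cdot\bar u$, and likewise in
discrete time. This appears to be a slip, since the first display in the proof
of \cite[Corollary~5.4]{AS} gives our term after summation by parts. The
printed statements nevertheless follow from ours. They require only
$\bar y\in X$, not $\bar y\in\A(0)$, and $\bar u$ occurs in no other
condition. Since
\[
\int_0^Tf\cdot\dot u\di t=\int_0^T\dot f\cdot(u(T)-u)\di t,\qquad
\sum_{j=1}^kf_j\cdot\Delta u_j=\sum_{j=1}^k\Delta f_j\cdot(u_k-u_{j-1}),
\]
they hold with $\bar u+u(T)-2u$ in place of $\bar u$, and with
$\bar u_j+u_k-u_j-u_{j-1}$ in place of $\bar u_j$.

Finally, we read the factor $d'/d'$ in \cite[Theorem~6.1]{AS} as $d'/d$, as in
its proof. Relations involving increments or discrete adjoint states are read
for $i\ge1$, and those involving $\dot\p(t)$ for a.e.\ $t$, where these
objects are defined.
\end{remark}

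\appendix
\section{Proof of Proposition~\ref{p.states}}\label{s.appendix}

We use the standard Cauchy estimate for the implicit Euler scheme, compare
\cite{Han,W1}, and keep all constants independent of $z$. Time is continuous
throughout this appendix, and $(y_i,\bnu_i)_{i=0}^k$ denotes the time-discrete
evolution given $z$.

\smallskip
\emph{Step 1: a bound on the rates.} Let
$F:=L_z-a_z(\hat w,\cdot)\in H^1_*(Y^*)$ and $\chi_i:=y_i-\hat w(t_i)\in Y$.
The third component of $\chi_i$ is $\p_i$, and
\[
a_z(\chi_i,\psi)+\int_\Om d(z)\bnu_i\cdot\qq\di x=\langle F(t_i),\psi\rangle
\qquad\text{for }\psi\in Y,\ i=0,\dots,k.
\]
Subtract two consecutive equations and test with $\Delta\chi_i$. Since
$\Delta\bnu_i\cdot\Delta\p_i=|\Delta\p_i|-\bnu_{i-1}\cdot\Delta\p_i\ge0$, we
get $\alpha\|\Delta\chi_i\|\le\|F(t_i)-F(t_{i-1})\|_{Y^*}$. The piecewise
affine interpolant $\chi^k$ of $(\chi_i)$ therefore satisfies
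\begin{equation}\label{e.rates}
\|\dot\chi^k\|_{L^2(Y)}\le\alpha^{-1}\|\dot F\|_{L^2(Y^*)}\le C.
\end{equation}

\smallskip
\emph{Step 2: existence.} Put $G^k:=F-a_z(\chi^k,\cdot)$. For
$t\in(t_{i-1},t_i]$ let $\bnu^k(t):=\bnu_i$ and $r^k(t):=G^k(t_i)-G^k(t)$.
Then $\|r^k\|_{L^2(Y^*)}\le\tau\|\dot G^k\|_{L^2(Y^*)}\le C/k$ and
\begin{equation}\label{e.interp}
a_z(\chi^k,\psi)+\int_\Om d(z)\bnu^k\cdot\qq\di x=\langle F+r^k,\psi\rangle
\qquad\text{for }\psi\in Y.
\end{equation}
Moreover, $\bnu^k$ and the third component $\p^k$ of $\chi^k$ satisfy
\eqref{e.flow}. Subtract the equations \eqref{e.interp} for $k$ and $m$ and
test with $\dot\chi^k-\dot\chi^m$. By \eqref{e.monotone}, \eqref{e.chain}, and
\eqref{e.rates},
\[
\frac\alpha2\|\chi^k-\chi^m\|_{L^\infty(Y)}^2
\le\|r^k-r^m\|_{L^2(Y^*)}\|\dot\chi^k-\dot\chi^m\|_{L^2(Y)}
\le C\Big(\frac1k+\frac1m\Big).
\]
Hence $\chi^k$ converges to some $\chi$, uniformly with rate $Ck^{-1/2}$ and
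weakly in $H^1_*(Y)$. Set $y:=\chi+\hat w$, so that
$\|\dot y\|_{L^2(X)}\le C$, and define $\bnu\in H^1_*(Q)$ by \eqref{e.rho}.
Testing \eqref{e.interp} with $(0,-\qq,\qq)$ shows that $\bnu^k\to\bnu$
strongly in $L^2(Q)$. It follows that $|\bnu|\le1$, that $R(z,y,\bnu)=0$, and
that
\[
\int_0^T\!\!\int_\Om|\dot\p|\di x\di t
\le\liminf_{k\to\infty}\int_0^T\!\!\int_\Om\bnu^k\cdot\dot\p^k\di x\di t
=\int_0^T\!\!\int_\Om\bnu\cdot\dot\p\di x\di t .
\]
This forces \eqref{e.flow}, so $(y,\bnu)$ is a quasistatic evolution given
$z$.

\smallskip
\emph{Step 3: the limit $k\to\infty$.} Step~2 gives
$\|y_i-y(t)\|\le Ck^{-1/2}$ whenever $|t-t_i|\le\tau$. By \eqref{e.abel},
\[
|\W_k(z)-\W(z)|=\Big|\sum_{i=1}^k\int_{t_{i-1}}^{t_i}
 \big\langle\dot L_z(t),(y_k-y(T))-(y_{i-1}-y(t))\big\rangle\di t\Big|
\le Ck^{-1/2}.
\]

\smallskip
\emph{Step 4: the limit $\gamma\to\infty$.} Since
$0\le|\cdot|-h_\gamma\le1/\gamma$, the functional minimized by $y_i^\gamma$
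differs from $\Phi_i$ everywhere by at most
$C(\gamma^{-1}+\|y^\gamma_{i-1}-y_{i-1}\|)$. By the uniform convexity of
$\Phi_i$,
\[
\frac\alpha2\|y_i^\gamma-y_i\|^2\le\Phi_i(y_i^\gamma)-\Phi_i(y_i)
\le2C\big(\gamma^{-1}+\|y^\gamma_{i-1}-y_{i-1}\|\big).
\]
Induction on $i$ shows that $y_i^\gamma\to y_i$ uniformly in $z$. Hence
$\W_{k,\gamma}\to\W_k$ uniformly. \qed

\begin{thebibliography}{99}

\bibitem{AS0}
{\sc S.~Almi and U.~Stefanelli}, {\em Topology optimization for incremental
elastoplasticity: a phase-field approach}, SIAM J. Control Optim., 59 (2021),
pp.~339--364.

\bibitem{AS}
{\sc S.~Almi and U.~Stefanelli}, {\em Topology optimization for quasistatic
elastoplasticity}, ESAIM Control Optim. Calc. Var., 28 (2022), article~47.
Statement numbers refer to arXiv:2012.03764.

\bibitem{Betz}
{\sc L.~Betz}, {\em Optimality conditions for the control of a rate
independent system with history variable}, arXiv:2312.11221.

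\bibitem{BC}
{\sc M.~Brokate and C.~Christof}, {\em Strong stationarity conditions for
optimal control problems governed by a rate-independent evolution variational
inequality}, arXiv:2205.01196.

\bibitem{Burke}
{\sc J.~V.~Burke}, {\em Calmness and exact penalization}, SIAM J. Control
Optim., 29 (1991), pp.~493--497.

\bibitem{Clarke}
{\sc F.~H.~Clarke}, {\em Optimization and Nonsmooth Analysis}, Wiley, New
York, 1983.

\bibitem{Han}
{\sc W.~Han and B.~D.~Reddy}, {\em Plasticity: Mathematical Theory and
Numerical Analysis}, Springer, New York, 1999.

\bibitem{HMW}
{\sc R.~Herzog, C.~Meyer, and G.~Wachsmuth}, {\em Integrability of
displacement and stresses in linear and nonlinear elasticity with mixed
boundary conditions}, J. Math. Anal. Appl., 382 (2011), pp.~802--813.

\bibitem{MR}
{\sc A.~Mielke and T.~Roub\'{\i}\v{c}ek}, {\em Rate-Independent Systems:
Theory and Application}, Springer, New York, 2015.

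\bibitem{SS}
{\sc H.~Scheel and S.~Scholtes}, {\em Mathematical programs with
complementarity constraints: stationarity, optimality, and sensitivity}, Math.
Oper. Res., 25 (2000), pp.~1--22.

\bibitem{SWW}
{\sc U.~Stefanelli, D.~Wachsmuth, and G.~Wachsmuth}, {\em Optimal control of a
rate-independent evolution equation via viscous regularization},
arXiv:1607.00809.

\bibitem{W1}
{\sc G.~Wachsmuth}, {\em Optimal control of quasi-static plasticity with
linear kinematic hardening, Part I: Existence and discretization in time},
SIAM J. Control Optim., 50 (2012), pp.~2836--2861.

\bibitem{W2}
{\sc G.~Wachsmuth}, {\em Optimal control of quasistatic plasticity with linear
kinematic hardening II: Regularization and differentiability}, Z. Anal.
Anwend., 34 (2015), pp.~391--418.

\bibitem{W3}
{\sc G.~Wachsmuth}, {\em Optimal control of quasistatic plasticity with linear
kinematic hardening III: Optimality conditions}, Z. Anal. Anwend., 35 (2016),
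pp.~81--118.

\bibitem{YY}
{\sc J.~J.~Ye and X.~Y.~Ye}, {\em Necessary optimality conditions for
optimization problems with variational inequality constraints}, Math. Oper.
Res., 22 (1997), pp.~977--997.

\end{thebibliography}

\end{document}
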